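# Disordered Projected Branes of Any Dimension: Exact Inheritance of Anderson Criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-dimensional branes, obtained from a disordered cubic lattice by a Schur complement, were found numerically to show the phases of their parent with similar critical exponents. The same was conjectured for one-dimensional branes and for other orientations. Here we derive this inheritance analytically when the disorder is projected together with the hopping. For an arbitrary set of retained sites, we prove that the local Green function of the brane differs from that of the parent by no more than the parent's own dependence on the level broadening, up to explicit errors that vanish as the brane grows. Wherever the parent has a well-defined distribution of the local density of states, every brane has the same one. The critical disorder and the order-parameter exponent are then exactly equal. With no assumption on the parent, we prove that the average densities of states coincide at every system size, and that eigenstates on a line or plane of any orientation are extended if and only if those of the parent are. Finally, we show that the clean projected Weyl brane is gapped, so the energy dependence of the spectrum is not inherited at a fixed projection energy.

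## I. Introduction

How much of a disordered crystal survives when almost all of its sites are integrated out? The remaining sites form a *projected brane* [1], whose Hamiltonian is a Schur complement of the parent Hamiltonian. This construction transfers band topology to lower-dimensional and amorphous lattices [1,2], and it has been extended to non-Hermitian topology [3].

Tyner, Juričić and Roy (TJR) [4] applied it to the three-dimensional (3D) Anderson and Weyl models. On hexagonal branes of up to 2755 sites they found the parent's phases, with order-parameter exponents that agree within errors of about 0.1. They conjectured that this persists for any orientation and for one-dimensional branes, which were beyond numerical reach. We know of no analytical treatment of these statements. Here we give one, which covers planes, lines, fractals and irregular sets alike.

### A. Order parameters of dirty crystals: A brief review

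A 3D metal survives weak disorder and becomes an Anderson insulator at a critical strength $W_c$ [5]. The standard order parameter is the typical density of states (TDOS), the geometric mean of the local density of states (LDOS) [6]. It vanishes as $(W_c-W)^\beta$. Weyl fermions also pass from a semimetal to a metal at weaker disorder. That transition is seen in the average density of states (ADOS) and is rounded by rare regions [7].

Localization at strong disorder is a theorem [8]. On the metallic side, a recent preprint establishes absolutely continuous spectrum for weak uniform disorder in $d\ge3$ [9]. Yang and Yin [10] control the Green function on a torus almost down to the level spacing, for disorder that decreases as a power of the system size. These works concern the parent. Our aim is to transfer its behavior to the brane at every disorder strength, including the critical region.

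### B. Projected branes: Construction

The parent is $H=H_0+V$ on a periodic cubic lattice $\Lambda$ with $N=L^3$ sites and $n$ orbitals per site. For the Anderson model, $n=1$ and $H_0$ is the nearest-neighbor hopping. For the Weyl model, $n=2$ and $H_0=t\sum_j\tau_j\sin k_j$. The scalar potentials $V_x$ are independent centered Gaussians of standard deviation $W>0$. Their density $p$ has maximum $p_0=1/(\sqrt{2\pi}W)$, and $\mathbb E$ denotes the disorder average.

A brane is any nonrandom set $B$ of $N_B$ sites, with projector $P$. Labeling $B$ by 1 and its complement by 2, we define

$$H_B=H_{11}-E-H_{12}(H_{22}-E)^{-1}H_{21}. \tag{1}$$

The inverse exists almost surely, because $\det(H_{22}-E)$ is a nonzero polynomial in the potentials. TJR take the projection energy $E=0$. The blocks in Eq. (1) contain the disorder, which is their protocol ED$_2$. Their other protocol, ED$_1$, projects $H_0$ and adds disorder afterwards. We use ED$_2$ everywhere except in Sec. III B.

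Both systems are described by one function,

$$g_x(z,\zeta)=\frac1n\,{\rm tr}\,\langle x|(H-z-\zeta P)^{-1}|x\rangle,\qquad {\rm Im}\,z,\ {\rm Im}\,\zeta\ge0 . \tag{2}$$

The parent's local Green function with broadening $\eta$ is $g_x(E+i\eta,0)$. By block inversion, the brane's local Green function, $n^{-1}{\rm tr}\langle x|(H_B-i\eta)^{-1}|x\rangle$, equals $g_x(E,i\eta)$. Their imaginary parts divided by $\pi$ are the LDOS $\rho_x(\eta)$ and $\rho^B_x(\eta)$.

At $\eta=0$ the two Green functions coincide, but they are real and give no LDOS. The difficulty lies in the broadening, which acts on every site of the parent but only on a vanishing fraction of them in the brane problem.

We define the TDOS by

$$\ln\rho_{\rm typ}(\eta)=\mathbb E\ln[\rho_x(\eta)+\sigma p_0],\qquad 
\ln\rho^B_{\rm typ}(\eta)=\frac1{N_B}\sum_{x\in B}\mathbb E\ln[\rho^B_x(\eta)+\sigma p_0]. \tag{3}$$

The floor $\sigma>0$ is removed after the thermodynamic limit, so the TDOS is the geometric mean of the limiting LDOS distribution.

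A parent broadening is *admissible* if $N^{-1}\ll\eta\ll1$. A brane broadening is admissible if $N_B^{-1}\ll\eta\ll N_B^{-1/2}$. In both cases it shrinks to zero while covering a growing number of levels.

### C. Summary of main results

Table I lists our results. We call the parent *regular* if its local Green function has a thermodynamic limit that does not depend on the admissible broadening; a precise definition is given in Sec. II B. This is the premise under which an LDOS distribution is assigned to the parent, and it makes no reference to branes.

| Quantity | Branes | Relation to the parent | Assumption |
|---|---|---|---|
| Local Green function (Result 1) | any | explicit bound on the difference | none |
| LDOS distribution, TDOS, $W_c$, $\beta$ | any | equal | regular parent |
| TDOS (Result 2) | any plane | between two parent values | none |
| ADOS (Result 3) | any | equal at every $L$ | none |
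| Extended states (Result 4) | any line or plane | present for the same $(E,W)$ | none |
| Clean Weyl spectrum (Result 5) | (111) slab | gapped, unlike the parent | $H_{22}$ invertible |

*Table I. Summary of the results.*

### D. Organization

Section II treats the Anderson transition, with arguments that apply to both parent models. Section III discusses dirty Weyl fermions, and Sec. IV summarizes the findings and their limits. Two appendices contain the technical proofs.

## II. Anderson transition on projected branes

### A. Four tools

We compare the brane at broadening $\eta$ with the parent at two broadenings $\eta_-$ and $\eta_+$. Put $z_\pm=E+i\eta_\pm$ and

$$\delta_1=\frac{N\eta_-}{N_B\,\eta},\qquad \delta_2=\left(\frac{\eta\sqrt{N_B}}{W}\right)^{1/2},\qquad \delta_3=\frac{\eta}{\eta_+}. \tag{4}$$

For any admissible $\eta$, the choices $\eta_-=\sqrt{WN_B\eta}/N$ and $\eta_+=\sqrt{W\eta}$ are admissible and make all three parameters vanish as $N_B\to\infty$.

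The following statements are proved in Appendix A. They hold for any translation-invariant Hermitian $H_0$ in any dimension, and so do Results 1 and 2.

*(i) Spectral averaging* [11]. For every site, and after any deterministic shift of the potential,

$$\mathbb E\,{\rm Im}\,g_x(z,\zeta)\le\pi p_0 . \tag{5}$$

*(ii) Competing absorbers.* We have

$$\frac1{N_B}\sum_{x\in B}\mathbb E\,|g_x(z_-,i\eta)-g_x(E,i\eta)|\le\pi p_0\delta_1, \tag{6a}$$

$$\mathbb E\,|g_x(z_+,i\eta)-g_x(z_+,0)|\le\pi p_0\delta_3 . \tag{6b}$$

Equation (6a) is the central estimate. It says that a typical brane site does not notice absorption in the bulk if the total bulk absorption $N\eta_-$ is small compared with $N_B\eta$. It uses no information about the geometry or the transport.

*(iii) Broadening as an average.* Let $\mathcal L_\eta(\epsilon)=\eta/[\pi(\epsilon^2+\eta^2)]$. For ${\rm Im}\,z>0$ and $x\in B$,

$$g_x(z,i\eta)=\int\mathcal L_\eta(\epsilon)\,g_x(z,\epsilon)\,d\epsilon, \tag{7a}$$

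$$g_x(z_+,i\eta)=\int\mathcal L_{\eta_+}(\epsilon)\,g_x(E+\epsilon,i\eta)\,d\epsilon . \tag{7b}$$

The same formulas hold for any bounded analytic function of $g_x$. This is the mechanism behind Lloyd's model [12]. Note that $g_x(z,\epsilon)$ is the *parent's* Green function for the potential $V-\epsilon P$.

*(iv) Small shifts are undetectable.* Let $V^\epsilon$ be the potential lowered by $\epsilon$ on a set $A$ of sites. If $\mathbb E f(V^\epsilon)^2\le F^2$ for all $\epsilon$, then

$$\int\mathcal L_\eta(\epsilon)\,\big|\mathbb Ef(V^\epsilon)-\mathbb Ef(V)\big|\,d\epsilon\le3F\left(\frac{\eta\sqrt{|A|}}{W}\right)^{1/2}. \tag{8}$$

This is a Gaussian change of measure, of the kind familiar from random-field problems [13].

### B. Local Green function

Because $g_x$ has heavy tails in the insulator, we use the bounded variable $u_x=(Wg_x-i)/(Wg_x+i)$. It satisfies $|u_x|\le1$ and $|u_x-u_x'|\le2W|g_x-g_x'|$. The parent's sensitivity to the broadening is measured by

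$$D=\mathbb E\,|u_x(z_-,0)-u_x(z_+,0)|,$$

which is independent of $x$.

**Result 1.** *For every brane, every $L$, $E$ and $W$, and all $\eta,\eta_\pm>0$,*

$$\frac1{N_B}\sum_{x\in B}\mathbb E\,|u_x(E,i\eta)-u_x(z_+,0)|\le D+3\delta_1+6\delta_2+3\delta_3 . \tag{9}$$

*Proof.* We split the difference as

$$\begin{aligned}u_x(E,i\eta)-u_x(z_+,0)={}&[u_x(E,i\eta)-u_x(z_-,i\eta)]\\&+[u_x(z_-,i\eta)-u_x(z_+,i\eta)]\\&+[u_x(z_+,i\eta)-u_x(z_+,0)].\end{aligned} \tag{10}$$

Since $2\pi Wp_0<3$, Eqs. (6a) and (6b) bound the contributions of the first and third brackets by $3\delta_1$ and $3\delta_3$.

By Eq. (7a), the modulus of the second bracket is at most $\int\mathcal L_\eta(\epsilon)f(V-\epsilon P)\,d\epsilon$, where $f(V)=|u_x(z_-,0)-u_x(z_+,0)|\le2$. Equation (8) with $A=B$ bounds the average of this integral by $D+6\delta_2$. ∎

We call the parent **regular** at $(E,W)$ if, for all admissible broadenings, $D\to0$ and $g_x(E+i\eta,0)$ converges in distribution to a finite limit.

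**Corollary.** *Let the parent be regular, and let $B$ be any sequence of branes with $N_B\to\infty$ and admissible broadening. At a uniformly chosen site of $B$, the LDOS of the brane and that of the parent differ by a quantity that tends to zero in probability. In the thermodynamic limit,*

$$\rho^B_{\rm typ}(W)=\rho_{\rm typ}(W).$$

*Proof.* The right side of Eq. (9) vanishes. The map $g\mapsto u$ is a homeomorphism from the closed upper half-plane onto the closed unit disc without the point 1. The parent's $g_x$ has a finite limit law, so closeness of the $u_x$ implies closeness of the $g_x$ in probability. Finally, $\ln^2(1+y)\le y$ and Eq. (5) make the logarithms in Eq. (3) uniformly integrable, so their averages converge. ∎

The two order parameters are thus the same function of $W$ wherever the parent is regular. In particular they share $W_c$ and $\beta$. The dimension and orientation of the brane play no role, which gives both conjectures of TJR for the TDOS of a regular parent.

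At strong disorder no assumption is needed. For the Anderson model, Ref. [8] gives $\mathbb E|G_{xy}(z)|^s\le Ce^{-c|x-y|}$ for some $s\in(0,1)$, uniformly in $L$ and $z$, where $G(z)=(H-z)^{-1}$. For $\eta_-\le\eta_+$, the resolvent identity and Cauchy–Schwarz then give

$$\mathbb E|G_{xx}(z_+)-G_{xx}(z_-)|^{s/2}\le C'\eta_+^{s/2}.$$

The same bound holds for ${\rm Im}\,G_{xx}(z_+)$, while $G_{xx}$ itself remains bounded in probability. Equation (9) therefore shows that the TDOS vanishes on every brane.

### C. Typical density of states

The TDOS can also be controlled without regularity. Let $\delta_4=(\eta_+\sqrt N/W)^{1/2}$.

**Result 2.** *For every brane and all values of the parameters,*

$$\ln\rho_{\rm typ}(\eta_-)-\frac{\delta_1}{\sigma}-\frac{3\delta_2}{\sqrt\sigma}\;\le\;\ln\rho^B_{\rm typ}(\eta)\;\le\;\ln\rho_{\rm typ}(\eta_+)+\frac{\delta_3}{\sigma}+\frac{3\delta_4}{\sqrt\sigma}. \tag{11}$$

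*Proof.* Write $r_x={\rm Im}\,g_x/\pi$ and $\ell(r)=\ln(1+r/\sigma p_0)$. The function $\ell$ is concave, with slope at most $1/(\sigma p_0)$. By Eq. (5), $\mathbb E\,\ell(r_x)^2\le1/\sigma$. Below, an overbar denotes the average over the disorder and over $x\in B$.

For the lower bound we use Eq. (6a), then Eq. (7a) with Jensen's inequality, and then Eq. (8) with $A=B$:

$$\begin{aligned}\overline{\ell(r_x(E,i\eta))}&\ge\overline{\ell(r_x(z_-,i\eta))}-\delta_1/\sigma\\&\ge\int\mathcal L_\eta(\epsilon)\,\overline{\ell(r_x(z_-,\epsilon))}\,d\epsilon-\delta_1/\sigma\\&\ge\overline{\ell(r_x(z_-,0))}-\delta_1/\sigma-3\delta_2/\sqrt\sigma .\end{aligned}$$

For the upper bound, a change of $E$ is a shift of the potential on all of $\Lambda$. We use Eq. (8) with $A=\Lambda$, then Eq. (7b) with Jensen's inequality, and then Eq. (6b):

$$\begin{aligned}\overline{\ell(r_x(E,i\eta))}&\le\int\mathcal L_{\eta_+}(\epsilon)\,\overline{\ell(r_x(E+\epsilon,i\eta))}\,d\epsilon+3\delta_4/\sqrt\sigma\\&\le\overline{\ell(r_x(z_+,i\eta))}+3\delta_4/\sqrt\sigma\\&\le\overline{\ell(r_x(z_+,0))}+\delta_3/\sigma+3\delta_4/\sqrt\sigma .\end{aligned}$$

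Adding $\ln(\sigma p_0)$ gives Eq. (11). ∎

For a planar brane, $N_B\sim L^2$, and any $\eta$ with $L^{-2}\ll\eta\ll L^{-3/2}$ allows admissible $\eta_\pm$ for which all errors vanish. An example is $(\eta_-,\eta,\eta_+)=(L^{-23/8},L^{-7/4},L^{-13/8})$. In that case the floor can be removed simultaneously, as $\sigma=L^{-1/16}$.

The TDOS of the plane therefore lies between the smallest and the largest limiting values of the parent's TDOS. If these two vanish at the same $W_c$ with the same exponent $\beta$, so does the TDOS of the plane, even if their amplitudes differ.

For a line, $\delta_4$ is not small, and only the lower bound is useful as it stands. The proof shows that the $\delta_4$ term disappears if $\ln\rho^B_{\rm typ}$ is averaged over the projection energy with the narrow weight $\mathcal L_{\eta_+}$.

### D. Eigenstates

We now remove the broadening altogether and specialize to the Anderson and Weyl models. Let $\mu_k(x)$ be the intensity, summed over orbitals, of a normalized parent eigenstate of energy $E_k$. Let $\nu_k(x)$ and $\epsilon_k$ be the corresponding quantities for $H_B$. The two ADOS are

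$$\rho_{\rm av}(E)=\frac{\mathbb E\sum_k\delta(E_k-E)}{nN},\qquad \rho^B_{\rm av}=\frac{\mathbb E\sum_k\delta(\epsilon_k)}{nN_B}.$$

We write $\langle\cdot\rangle$ and $\langle\cdot\rangle_B$ for the normalized averages over eigenstates with these weights.

**Result 3.** *For every brane, every $L$, $E$ and $W$, and every bounded continuous function $\Phi$ of the intensity profile,*

$$\rho^B_{\rm av}=\rho_{\rm av}(E),\qquad \langle\Phi(\nu)\rangle_B=\Big\langle w\,\Phi\Big(\frac{\mu|_B}{\mu(B)}\Big)\Big\rangle,\qquad w=\frac{N\mu(B)}{N_B}. \tag{12}$$

*Proof.* We use single-site averaging, as in Refs. [11,14]. Fix $x\in B$ and all potentials except $V_x$. Almost surely, $H-E$ with the site $x$ removed is invertible.

Eliminating the other sites leaves $V_x-\lambda_x$ at $x$, with $\lambda_x$ real and independent of $V_x$. In the Weyl model $\lambda_x$ is a scalar, because a Hermitian $2\times2$ matrix that commutes with time reversal $i\tau_2K$ is proportional to the identity.

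Thus $H-E$ is singular only at $V_x=\lambda_x$. Its kernel there has dimension $n$ and a single intensity profile $\mu^{(x)}$. By Eq. (1), $H_B$ is singular at the same value of $V_x$, and its zero modes are the restrictions to $B$ of the parent's.

The Hellmann–Feynman theorem gives $\partial E_k/\partial V_x=\mu_k(x)$ and $\partial\epsilon_k/\partial V_x=\nu_k(x)$. Integrating over $V_x$, we find

$$\begin{aligned}\mathbb E\sum_k\delta(\epsilon_k)\,\nu_k(x)\,\Phi(\nu_k)&=n\,\mathbb E\Big[p(\lambda_x)\,\Phi\Big(\frac{\mu^{(x)}|_B}{\mu^{(x)}(B)}\Big)\Big]\\&=\mathbb E\sum_k\delta(E_k-E)\,\mu_k(x)\,\Phi\Big(\frac{\mu_k|_B}{\mu_k(B)}\Big).\end{aligned} \tag{13}$$

By dominated convergence these densities are continuous in the spectral variables, so the delta functions are meaningful pointwise. Now sum over $x\in B$. The choice $\Phi=1$ and translation invariance give the first identity in Eq. (12). Dividing by it gives the second. ∎

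An extended state clearly leaves an extended trace on a typical slice. The converse is less obvious, since a state might fill a plane without filling the crystal. To compare the two we use the entropy deficits

$$S=\Big\langle\sum_{x\in\Lambda}\mu(x)\ln[N\mu(x)]\Big\rangle,\qquad S_B=\Big\langle\sum_{x\in B}\nu(x)\ln[N_B\nu(x)]\Big\rangle_B .$$

We call the states *extended* when the deficit stays bounded as $L\to\infty$.

**Result 4.** *Let $B$ consist of sites of the cube within a fixed distance of a line ($q=1$) or a plane ($q=2$) of arbitrary fixed orientation, with $N_B\ge cL^q$. Put $m=3$ for a line and $m=2$ for a plane. Then*

$$S_B\le S\le mS_B+C, \tag{14}$$

*where $C$ is independent of $L$, $E$ and $W$. In particular, the brane states are extended if and only if the parent states are.*

*Proof.* Equation (12) and translation invariance give $\langle w\rangle=1$ and

$$S_B=S-\langle w\ln w\rangle . \tag{15}$$

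Jensen's inequality yields $S_B\le S$.

For the other bound, fix $\mu$. Let $X$ be a random site with distribution $\mu$, and let $U$ be an independent uniform site of $B$. Sites are added modulo $L$, and $\mathcal H$ denotes the Shannon entropy. The probability that $X-U=a$ is $\mu(B+a)/N_B$. Translation invariance then gives

$$\langle\mathcal H(X-U)\rangle=\ln N-\langle w\ln w\rangle,\qquad\langle\mathcal H(X)\rangle=\ln N-S .$$

Hence $S_B=\langle\mathcal H(X-U)-\mathcal H(X)\rangle$.

The rotations of the cube act irreducibly on $\mathbb R^3$. We can therefore choose $m$ rotated copies of $B$ whose directions together span $\mathbb R^3$. Let $U_1,\dots,U_m$ be independent uniform sites of these copies. By cubic symmetry, every copy has the same $S_B$.

The Kaimanovich–Vershik inequality [15] states that

$$\mathcal H\Big(X-\sum_iU_i\Big)-\mathcal H(X)\le\sum_i\big[\mathcal H(X-U_i)-\mathcal H(X)\big].$$

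It follows by induction from the fact that $\mathcal H(Y-U)-\mathcal H(Y)$ is the mutual information of $U$ and $Y-U$, which cannot grow when an independent term is added to $Y$.

Because the copies are transverse, a given site can be written as $U_1+\dots+U_m$ in at most $O(L^{mq-3})$ ways. Its probability is therefore $O(1/N)$, and

$$\mathcal H\Big(X-\sum_iU_i\Big)\ge\mathcal H\Big(\sum_iU_i\Big)\ge\ln N-C .$$

Averaging over $\mu$ gives $S-C\le mS_B$. ∎

Lines and planes of every orientation thus have exactly the parent's region of extended states in the $(E,W)$ plane, with no regularity assumption.

The first inequality in Eq. (14) cannot always be an equality. At the 3D Anderson transition, numerical work gives $S\simeq(3-D_1)\ln L$ with $D_1\simeq1.96$ [16], whereas a line always has $S_B\le\ln L+O(1)$. Given this value, a line shares the critical point of its parent but cannot reproduce the critical entropy deficit.

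## III. Dirty Weyl fermions

### A. Semimetal-to-metal transition

Results 1–4 hold for the Weyl model, and so cover both of its transitions. For the semimetal-to-metal transition, Result 3 is the strongest statement. At $E=0$, the ADOS of any brane and that of the parent are the same function of $W$ and $L$. Any critical disorder or exponent $\beta$ extracted from this function is the same for both, as is any rounding by rare regions.

TJR report $W_c=0.70\pm0.02$ for the ED$_2$ brane and $W_c=0.49\pm0.05$ for the parent, from a broadened and subtracted ADOS. Equation (12) shows that this difference cannot survive at zero broadening.

The identity holds for every projection energy. Scanning $E$ in Eq. (1), while always reading the brane's ADOS at its own zero, therefore reproduces $\rho_{\rm av}(E)$ and its critical exponent $\alpha$ exactly.

### B. Clean projected Weyl brane

Scanning the brane's own spectral variable $\epsilon$ at fixed $E=0$ is a different operation. By Eq. (2), it amounts to applying a defect potential $-\epsilon P$ to the parent. The difference is already visible without disorder.

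**Result 5.** *Let $B$ lie in the three layers $x_1+x_2+x_3\equiv0,\pm1\pmod L$, as the hexagonal brane of TJR does. Let $H_B$ be the projection of the clean Weyl Hamiltonian at $E=0$, with $H_{22}$ invertible. For every $\epsilon_0<\sqrt3\,t/2$, the number of eigenvalues of $H_B$ in $[-\epsilon_0,\epsilon_0]$ is bounded uniformly in $L$.*

The proof is given in Appendix B. The limiting density of states of the clean brane thus has a hard gap, in place of the parent's $E^2$ law.

Now add disorder after the projection, as in ED$_1$, and fix $0<v<\epsilon_0$. The potentials with $|V_x|\le v$ move each level by at most $v$. The others form a perturbation whose rank is twice their number. The mean fraction of levels with $|\epsilon|\le\epsilon_0-v$ is therefore at most $2e^{-v^2/2W^2}+O(1/N_B)$. At weak disorder, the ED$_1$ Weyl brane is a gapped system with exponentially rare tail states.

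## IV. Summary and discussion

We have shown that the agreement between a disordered crystal and its projected branes can be derived, and that it does not depend on the shape of the brane. The ADOS is inherited at every size. The region of extended states is inherited by all lines and planes. The TDOS of a plane is bracketed by that of the parent, and the full LDOS distribution of a regular parent is inherited by any growing set of sites. This does not conflict with the absence of metals in short-ranged low-dimensional models, since $H_B$ has long-ranged random hopping that carries the disorder of the eliminated sites.

Three limitations should be stated.

First, we have not proved that the 3D metal is regular at fixed $W$. This is a question about the parent alone, of the type addressed at vanishing disorder in Ref. [10]. The assumption can be avoided by making the parent infinite first and projecting at $E+i0$. The first bracket in Eq. (10) is then absent, and the remaining estimates do not involve $N$. Moreover $D\to0$ for almost every $E$, by Fatou's theorem on boundary values. The equality is then unconditional at those energies, but $H_B$ need not be Hermitian.

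Second, our errors vanish only for brane broadenings below $N_B^{-1/2}$. Beyond that scale the shift in Eq. (7a) becomes statistically detectable, and one would need to know that the parent is stable against a weak defect potential.

Third, the inheritance concerns ED$_2$. The ED$_1$ brane is the projection of a different parent, namely a clean crystal containing a disordered sheet. The value $W_c\simeq18$ found by TJR for the ED$_1$ Anderson brane belongs to that model. For ED$_2$, our results identify the transition with that of the cubic lattice, which TJR locate at $W_c\simeq3.1$–$3.5$.

## Appendix A: Proof of the four tools

Write $R(z,\zeta)=(H-z-\zeta P)^{-1}$ and $\Gamma={\rm Im}\,z+P\,{\rm Im}\,\zeta\ge0$. The Ward identity reads

$${\rm Im}\,R=R^\dagger\Gamma R=R\,\Gamma R^\dagger .$$

**(i)** Eliminating all sites but $x$ gives $\langle x|R|x\rangle=(V_x-\Sigma)^{-1}$. The $n\times n$ matrix $\Sigma$ is independent of $V_x$ and has ${\rm Im}\,\Sigma\ge0$. Its eigenvalues $\lambda_j$ lie in the closed upper half-plane, and $g_x=n^{-1}\sum_j(V_x-\lambda_j)^{-1}$. Since $\int dv\,{\rm Im}(v-\lambda_j)^{-1}\le\pi$, Eq. (5) follows. Only the bound $p\le p_0$ was used, so shifts of the potential do not matter.

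**(ii)** Let $R_0=R(E,i\eta)$ and $R_1=R(z_-,i\eta)$, so that $R_1-R_0=i\eta_-R_1R_0$. By Cauchy–Schwarz,

$$\sum_{x\in B}|g_x(z_-,i\eta)-g_x(E,i\eta)|\le\frac{\eta_-}{n}\,\|PR_1\|_{\rm HS}\,\|R_0P\|_{\rm HS}.$$

For both resolvents $\Gamma\ge\eta P$. The Ward identity therefore gives

$$\|PR_1\|^2_{\rm HS}\le\frac{{\rm Tr\,Im}\,R_1}{\eta},\qquad\|R_0P\|^2_{\rm HS}\le\frac{{\rm Tr\,Im}\,R_0}{\eta}.$$

By Eq. (5), each trace has mean at most $\pi p_0nN$. Cauchy–Schwarz in the disorder now yields Eq. (6a).

Next, $R(z_+,i\eta)-R(z_+,0)=i\eta\,R(z_+,i\eta)PR(z_+,0)$. Here $\Gamma\ge\eta_+$ for both resolvents, so the Ward identity at the site $x$ gives

$$|g_x(z_+,i\eta)-g_x(z_+,0)|\le\frac{\eta}{\eta_+}\big[{\rm Im}\,g_x(z_+,i\eta)\;{\rm Im}\,g_x(z_+,0)\big]^{1/2}.$$

Averaging with Eq. (5) proves Eq. (6b).

**(iii)** For ${\rm Im}\,z>0$, $g_x(z,\zeta)$ is rational in $\zeta$ and bounded by $1/{\rm Im}\,z$ in the closed upper half-plane. For $x\in B$, $g_x(z,i\eta)$ is rational in $z$ and bounded by $1/\eta$ there, because the Schur complement of $H-z-i\eta P$ has imaginary part at most $-\eta$. Equations (7a) and (7b) are Poisson's formula for these bounded analytic functions.

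**(iv)** Let $\varrho_0$ and $\varrho_\epsilon$ be the joint densities of $V$ and $V^\epsilon$, and put $y=|\epsilon|\sqrt{|A|}/W$. A Gaussian integral gives

$$\|\sqrt{\varrho_\epsilon}-\sqrt{\varrho_0}\|_2^2=2(1-e^{-y^2/8})\le\min(2,y^2/4)\le y .$$

Factoring $\varrho_\epsilon-\varrho_0=(\sqrt{\varrho_\epsilon}-\sqrt{\varrho_0})(\sqrt{\varrho_\epsilon}+\sqrt{\varrho_0})$ and using Cauchy–Schwarz, we obtain $|\mathbb Ef(V^\epsilon)-\mathbb Ef(V)|\le2F\sqrt y$. Equation (8) follows from $\int\mathcal L_\eta(\epsilon)|\epsilon|^{1/2}d\epsilon=\sqrt{2\eta}$.

## Appendix B: Gap of the clean Weyl brane

Let $H_0^+$ be the pseudoinverse of $H_0$, and let $\Pi\ge P$ project on the three full layers. We first bound $\Pi H_0^+\Pi$.

Translations along the layers split this operator into $6\times6$ blocks, labeled by the momentum $k$ modulo the direction $(1,1,1)$. Put $s_j(\theta)=\sin(k_j+\theta)$. If $s(\theta)$ does not vanish, the element between layers at separation $l$ is

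$$\gamma_l=\frac1L\sum_{\theta\in2\pi\mathbb Z_L/L}e^{il\theta}M(\theta),\qquad M(\theta)=\frac{\boldsymbol\tau\cdot s(\theta)}{t\,|s(\theta)|^2},\qquad |l|\le2 .$$

The vector $s(\theta)$ traces an ellipse,

$$s=a\sin(\theta-\theta_0)\,e+b\cos(\theta-\theta_0)\,e',$$

with orthonormal $e,e'$ and semiaxes $a,b\ge0$ that obey

$$a^2+b^2=3,\qquad (ab)^2=\sum_{i<j}\sin^2(k_i-k_j).$$

For fixed $K\ge1$, only $O(K^2)$ blocks have $ab<K/L$, uniformly in $L$. Consider any other block.

Both $\|M\|$ and $\|M'\|$ are at most $\sqrt3/(t|s|^2)$, and $\int_0^{2\pi}d\theta/|s|^2=2\pi/(ab)$. The total variation of $e^{il\theta}M$ is thus $O(1/(t\,ab))$. Replacing the sum for $\gamma_l$ by an integral therefore costs $O(1/(tK))$.

Since $M(\theta+\pi)=-M(\theta)$, the integrals for $l=0,\pm2$ vanish. For $l=1$ the integral is

$$\gamma=\frac{e^{i\theta_0}\,\boldsymbol\tau\cdot(e'+ie)}{t(a+b)},\qquad\gamma^2=0,\qquad\gamma\gamma^\dagger+\gamma^\dagger\gamma=\frac{4}{t^2(a+b)^2}.$$

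The square of the limiting block is consequently block diagonal, with entries $\gamma\gamma^\dagger$, $\gamma\gamma^\dagger+\gamma^\dagger\gamma$ and $\gamma^\dagger\gamma$. The limiting block has norm $2/[t(a+b)]\le2/(\sqrt3\,t)$.

Given $\epsilon_0<\sqrt3\,t/2$, we choose $K$ so large that all these blocks have norm below $1/\epsilon_0$. Then $\Pi H_0^+\Pi$ has only $O(K^2)$ eigenvalues of modulus at least $1/\epsilon_0$.

Now let $H_B\phi=\epsilon\phi$ with $\epsilon\ne0$. We regard $\phi$ as a vector on $\Lambda$ that vanishes outside $B$, and set $\psi=(\phi,-H_{22}^{-1}H_{21}\phi)$. Then $H_0\psi=\epsilon\phi$. Hence $\phi$ is orthogonal to $\ker H_0$, and $\epsilon H_0^+\phi$ equals $\psi$ modulo that kernel. For any two such eigenvectors,

$$\langle\phi'|H_0^+|\phi\rangle=\langle\phi'|\phi\rangle/\epsilon .$$

On the span of the eigenvectors with $0<\epsilon\le\epsilon_0$, the quadratic form of $\Pi H_0^+\Pi$ is therefore at least $1/\epsilon_0$. By the min–max principle, this span has dimension $O(K^2)$. The same argument applies to negative $\epsilon$. Finally, zero modes of $H_B$ extend to zero modes of $H_0$, of which there are at most sixteen. This proves Result 5.

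## References

[1] A. Panigrahi, V. Juričić, and B. Roy, Commun. Phys. **5**, 230 (2022).

[2] A. Panigrahi and B. Roy, *Projected amorphous topological insulators*, arXiv:2609.30260.

[3] S. Đorđević and V. Juričić, *Non-Hermitian crystalline braid topology from Hermitian projection: A zero-mode resonance mechanism*, arXiv:2606.06626.

[4] A. C. Tyner, V. Juričić, and B. Roy, *Two-dimensional disordered projected branes: Stability and quantum criticality via dimensional reduction*, arXiv:2507.23780.

[5] E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V. Ramakrishnan, Phys. Rev. Lett. **42**, 673 (1979).

[6] V. Dobrosavljević, A. A. Pastor, and B. K. Nikolić, Europhys. Lett. **62**, 76 (2003).

[7] J. H. Pixley and J. H. Wilson, Ann. Phys. **435**, 168455 (2021).

[8] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[9] OpenAI, *Absolutely continuous spectrum for weak-disorder Anderson models in dimensions at least three*, preprint (2026), github.com/openai/math.

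[10] F. Yang and J. Yin, *Delocalization and bulk universality for finite-volume Anderson models at weak disorder*, arXiv:2612.36895.

[11] F. Wegner, Z. Phys. B **44**, 9 (1981).

[12] P. Lloyd, J. Phys. C **2**, 1717 (1969).

[13] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[14] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[15] V. A. Kaimanovich and A. M. Vershik, Ann. Probab. **11**, 457 (1983).

[16] A. Rodriguez, L. J. Vasquez, K. Slevin, and R. A. Römer, Phys. Rev. B **84**, 134209 (2011).
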